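\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem*{question}{Question}

\newcommand{\M}{\mathbb{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\strong}{\leqslant}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{sc}
\DeclareMathOperator{\Aut}{Aut}

\title{The pregeometries of all reducts of Hrushovski's non-collapsed constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For $n\geq 3$ let $\M_n$ be Hrushovski's non-collapsed ab initio structure with one $n$-ary relation. Hasson and Mermelstein found reducts of $\M_n$ having the pregeometry of $\M_k$ for certain $k\leq (n+1)^2/4$. We determine the pregeometries of all reducts of $\M_n$: they are exactly the pregeometries of the structures $\M_k$, $k=0,1,2,\dots,\omega$. The proof shows that an arbitrary reduct is flat, and that its pregeometry is determined by its geometrical arity.
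\end{abstract}
\maketitle

\section{Introduction}

Every regular type carries a pregeometry, and a basic problem of geometric stability theory is to understand how this invariant changes when part of the structure is forgotten. In the classical examples the answer is governed by Zilber's trichotomy. For instance, a reduct of an algebraically closed field is either locally modular or again interprets a field \cite{Ra}. The structures with which Hrushovski refuted Zilber's conjecture \cite{Hr} interpret no infinite group, so their reducts cannot be sorted by algebraic means.

Let $\M_k$ be the non-collapsed ab initio structure with one $k$-ary relation, $\M_\omega$ the one with a relation of each arity, and $\M_0$ a countably infinite pure set. Write $\PG(\M_k)$ for the pregeometry of the generic type. Evans and Ferreira \cite{EF1} proved that $\PG(\M_3),\PG(\M_4),\dots$ are pairwise non-isomorphic, and Mermelstein \cite{Me20} identified the pregeometry of unbounded arity as the generic flat pregeometry. Proper reducts with an unchanged geometry were found in \cite{HM13,Me16}. Hasson and Mermelstein \cite{HM} then showed that passing to a reduct can raise the arity: for $0<r<n$ and $s=n-r+1$, some reduct of $\M_n$ has pregeometry $\PG(\M_{rs})$. They asked whether every finite $k>n$ can be reached, and pointed to the classification of all reducts as a further goal.

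These results concern particular reducts, for which a predimension is found explicitly. No such description is known for an arbitrary reduct $N$. Nevertheless, the generic type of $\M_n$ always induces a pregeometry $\PG(N)$ (Definition \ref{def:reduct}). If $N$ has infinite Morley rank, it is the pregeometry of the unique $1$-type of rank $\omega$. We find all the possibilities.

\begin{introthm}
Let $n\geq 3$ be a natural number.
\begin{enumerate}
\item For every reduct $N$ of $\M_n$ there is a unique $k\in\{0,1,2,\dots,\omega\}$ such that $\PG(N)\cong\PG(\M_k)$.
\item Every $k\in\{0,1,2,\dots,\omega\}$ occurs for some reduct of $\M_n$.
\end{enumerate}
\end{introthm}

Part (2) answers the question of \cite{HM} and includes infinite arity. The main point is part (1), which assumes nothing about the language of $N$ or its imaginaries. It implies that every reduct is flat, and that the non-disintegrated pregeometries of reducts are precisely the $\PG(\M_k)$ with $3\leq k\leq\omega$. It also excludes some natural flat candidates. For example, Hrushovski's method produces non-disintegrated pregeometries in which all pairs are independent \cite[\S5.2]{Hr}, and none of these belongs to a reduct of $\M_n$.

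We use several existing ideas. Section \ref{sec:flat} is a version, with proofs, of the part of Mermelstein's theory of flat pregeometries that we need \cite{Me20}; see \cite{Ev11} for the finite case. Replacing edges by larger configurations, and comparing pregeometries by back-and-forth, go back to \cite{EF1,EF2}. Orienting edges by Hall's theorem is taken from \cite{Ev05}. Lemma \ref{lem:meet} is an analogue of a step in N\"ubling's proof that CM-triviality passes to reducts in finite rank \cite{Nu}, and Lemma \ref{lem:descent} is modelled on the Lascar--Pillay proof of weak elimination of imaginaries in strongly minimal sets.

Our proof deletes edges from finite structures and glues such structures freely. Neither operation is generally available after the collapse, and we do not settle the following.

\begin{question}
Which pregeometries belong to reducts of Hrushovski's strongly minimal sets?
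\end{question}

\subsection{Preliminaries}

A \emph{hypergraph} has points and edges, each edge being supported on a finite non-empty set of points. We use the same letter for an edge and its support, although distinct edges may have equal supports. A relational structure is a hypergraph whose edges are its related tuples; repeated entries are allowed. A \emph{subgraph} consists of some points and some of the edges supported on them. A set of points stands for the subgraph induced on it. We write $X\vee Y$ for the subgraph formed by the points and edges of $X$ and of $Y$. It may have fewer edges than the set $X\cup Y$. For finite $X$ let $\delta(X)$ be the number of points minus the number of edges, so that
\[
\delta(X\vee Y)+\delta(X\cap Y)=\delta(X)+\delta(Y).
\]

For a finite set $X$ in a hypergraph $H$, let $d_H(X)$ be the infimum of $\delta(Y)$ over finite $Y\supseteq X$. Call $H$ \emph{sparse} if $\delta\geq0$ on its finite subgraphs. Then $d_H$ is the dimension function of a pregeometry $\PG(H)$. A finite subgraph $A$ is \emph{strong}, written $A\strong H$, if $\delta(X)\geq\delta(A)$ for all finite subgraphs $X\supseteq A$; equivalently, $\delta(A)=d_H(A)$. In that case $A$ is induced, $d_A$ is the restriction of $d_H$, and
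\begin{equation}\label{eq:strong}
\delta(X\cap A)\leq\delta(X)\quad\text{for every finite subgraph $X$ of $H$.}
\end{equation}
In a sparse hypergraph a finite set $X$ lies in a least strong set $\scl(X)$, which is finite and contained in the closure of $X$. Hence the intersection of a strong set with a closed set is strong.

Write $A\strong_m H$ if $\delta(X)\geq\delta(A)$ for the subgraphs $X\supseteq A$ with at most $m$ further points. By \eqref{eq:strong}, $A\strong_m B\strong H$ implies $A\strong_m H$. A tuple $c$ of distinct points is \emph{$m$-free} if $c\strong_m H$, where $c$ is taken without edges.

A countable structure $H$ is \emph{generic} for a class $\C$ of finite sparse structures if its finite substructures lie in $\C$, and whenever $A\strong H$ and $A\strong B\in\C$, the structure $B$ embeds strongly in $H$ over $A$. Isomorphisms between finite strong substructures of $H$ then extend to automorphisms. The structure $\M_k$ is generic for the class $\C_k$ of all finite sparse structures in its language.

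Fix $n\geq3$ and put $\M=\M_n$, with relation $R$, dimension $d$ and closure $\cl$. The structure $\M$ is saturated and $\omega$-stable of Morley rank $\omega$. The formulas $\varphi(x,\bar b)$ satisfied by the points outside $\cl(\bar b)$ form a complete type $p$, the only $1$-type over $\M$ of infinite rank. For these standard facts see \cite[\S\S1--2]{EF1}.

\begin{observation}\label{obs:approx}
If a formula holds of a finite $E\strong\M$, then for some $m$ it holds of every copy $E'\strong_m\M$ of $E$. Indeed, being such a copy is a first-order condition for each $m$, these conditions together determine the type of $E$, and $\M$ is saturated.
\end{observation}

A \emph{reduct} of $\M$ is a structure $N$ on the same set whose basic relations are $\emptyset$-definable in $\M$. It is saturated and stable, so the restriction $p_N$ of $p$ to $N$-formulas is definable in $N$. The relations defining $p_N$ are $\Aut(\M)$-invariant, hence $\emptyset$-definable in $\M$. We add them to the language, that is, we work over the canonical base of $p_N$. Thus $p_N$ is always $\emptyset$-definable in $N$. When $N$ has infinite Morley rank nothing needs to be added, as $p_N$ is its only $1$-type of infinite rank.

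\begin{definition}\label{def:reduct}
Let $\cl_N(B)$ be the set of points that do not realise the restriction of $p_N$ to $B$. This is a pregeometry (Lemma \ref{lem:basic}), denoted $\PG(N)$.
\end{definition}

A \emph{circuit} of a pregeometry is a minimal dependent set, and a \emph{loop} is a point in the closure of $\emptyset$. A \emph{gadget} is a finite hypergraph $\Gamma$ with a non-empty tuple $c$ of distinct points, its \emph{terminals}, such that
\[
\delta(\Gamma)=|c|-1,\qquad \delta(X)\geq|X\cap c|\ \text{ for every proper subgraph $X$.}
\]
Every point of a gadget lies on an edge, since deleting an isolated point would violate the inequality. A single edge is a gadget. If $c$ is a circuit in a sparse hypergraph, then $\scl(c)$ is a gadget: a subgraph $X$ with $\delta(X)<|X\cap c|$ must contain $c$ and be strong. Conversely, the terminals of a strong gadget $\Gamma$ form a circuit $c$ with $\scl(c)=\Gamma$.

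To \emph{glue} a gadget to $H$, identify its terminals with distinct points of $H$, and add its other points and all its edges as new ones. If $H'$ is obtained from $H$ by gluing gadgets, each finite subgraph $X$ of $H'$ satisfies
\begin{equation}\label{eq:glue}
\delta(X)\geq\delta(X\cap H)-\#\{\text{glued gadgets contained in }X\}.
\end{equation}
If a single gadget is glued, on the set $e$, it follows that for finite $X\subseteq H$
\begin{equation}\label{eq:dim}
d_{H'}(X)=\min\{d_H(X),\ d_H(X\cup e)-1\}.
\end{equation}

Section \ref{sec:construction} builds the reducts needed for part (2) of the theorem. Section \ref{sec:flat} defines the arity of a flat pregeometry. Section \ref{sec:reduct} analyses an arbitrary reduct and completes the proof.

\section{The construction}\label{sec:construction}

Fix a non-empty $K\subseteq\{2,3,\dots\}$. Let $\mathcal D_K$ be the class of finite sparse structures in the language $\{S_k:k\in K\}$, where $S_k$ is $k$-ary and holds only of tuples of distinct points. In this section we prove:

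\begin{prop}\label{prop:existence}
Some reduct $N_K$ of $\M$ is generic for $\mathcal D_K$. Its pregeometry as a reduct coincides with its pregeometry as a hypergraph.
\end{prop}

For $k\geq2$ we define a structure $W_k$ on the torus $(\mathbb Z/4k^3\mathbb Z)^2$. Let $\eps_1,\eps_2$ be the standard generators, and put
\[
h_v=(v,\,v+\eps_1,\,v+\eps_2,\dots,v+\eps_2),\qquad t_i=4k^2i\,\eps_1\quad(0\leq i<k),
\]
where $h_v$ has length $n$. The edges of $W_k$ are the $h_v$ with $v\notin\{t_1,\dots,t_{k-1}\}$. Thus $W_k$ is connected and $\delta(W_k)=k-1$. Measuring distance by the number of edges in a path, the points $t_i$ are at distance at least $4k^2$ from one another.

\begin{lemma}\label{lem:torus}
Every non-empty subgraph of $W_k$ has $\delta\geq1$, and every proper subgraph with $\delta<k$ has fewer than $k^2$ points. Moreover, $W_k$ is a gadget with terminals $t_0,\dots,t_{k-1}$.
\end{lemma}

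\begin{proof}
Call a point $v$ of a subgraph $X$ an \emph{exit} if $h_v$ is not an edge of $X$. Then $\delta(X)$ is the number of exits. A row or column that meets $X$, and also has a point outside $X$, contains an exit. Let $X$ be non-empty with fewer than $k$ exits. If $X$ contains no whole row or column, then it has an exit, and it meets fewer than $k$ rows and fewer than $k$ columns, as required.

Suppose that $X$ contains, say, a whole row. We show that $X=W_k$. Since $X$ meets every column, it contains all but at most $k-1$ columns, and hence likewise all but at most $k-1$ rows. So each row and column has at most $k-1$ points outside $X$. From a point $u\notin X$, move in each of the directions $-\eps_1$ and $-\eps_2$ until reaching $X$. This gives two exits in different rows, within $k-1$ steps of $u$. Thus each of $t_1,\dots,t_{k-1}$ is an exit or has two exits nearby, and no exit is counted for two of them. The exits are therefore exactly $t_1,\dots,t_{k-1}$. These lie in one row, so $X$ misses no point, and then it misses no edge.

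Finally, in a proper subgraph with $\delta<k$, each component has $\delta\geq1$ and contains at most one terminal. So $W_k$ is a gadget.
\end{proof}

In this section a \emph{copy} of $W_k$ is an injective map from $W_k$ that preserves $R$. We also think of it as a subgraph, not necessarily induced.

\begin{lemma}\label{lem:rigid}
Let $E$ be obtained by gluing a copy $W$ of $W_k$ to some structure. If a copy $f:W_j\to E$ sends some edge to an edge of $W$, then $j=k$ and $f$ is the copy $W$.
\end{lemma}

\begin{proof}
Let $U$ be the set of edges sent into $W$, and let $v\in h\in U$. We claim that every edge through $v$ is in $U$. This is clear if $f(v)$ is not a terminal of $W$, since then all edges of $E$ through $f(v)$ belong to $W$. Suppose that $f(v)$ is a terminal. The tuples
\[
h_v,\quad h_{v+\eps_1-\eps_2},\quad h_{v-\eps_2},\quad h_{v-\eps_1-\eps_2},\quad h_{v-\eps_1},\quad h_{v-\eps_1+\eps_2}
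\]
include all edges through $v$, and cyclically consecutive ones meet in a point other than $v$. At most one of them is not an edge of $W_j$. Walk along the remaining ones, starting at $h$. If the current edge is in $U$, the next meeting point is sent to a point of $W$ other than $f(v)$ and within distance $6$ of it. That point is not a terminal, so the next edge is in $U$. This proves the claim.

By connectedness, $f$ sends all edges into $W$, which we identify with $W_k$. Hence $f(v+\eps_i)=f(v)+\eps_i$ whenever $h_v$ is an edge. A row without terminals is thus mapped bijectively onto a row, so $j=k$. Now $f(v)-v$ is constant, so $f$ is a translation. It preserves $\{t_1,\dots,t_{k-1}\}$, and is therefore the identity.
\end{proof}

Call a copy of $W_k$ in $\M$ \emph{good} if, for every $2\leq j\leq k$, no other copy of $W_j$ shares $j^2$ or more edges with it. Let $S_k$ be the set of tuples of terminals of good copies of $W_k$. It is $\emptyset$-definable in $\M$. Let $N_K$ be the reduct with the relations $S_k$, $k\in K$.

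\begin{lemma}\label{lem:strongdown}
Let $E\strong\M$ be finite.
\begin{enumerate}
\item A copy of $W_k$ with at least $k^2$ points in $E$, or with all its terminals in $E$, lies in $E$.
\item $E\strong N_K$. In particular, taking $E=\emptyset$, the structure $N_K$ is sparse.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A copy $W$ has $\delta(W\cap E)\leq k-1$ by \eqref{eq:strong}. Apply Lemma \ref{lem:torus}.

(2) Let $X\supseteq E$ be finite. For each edge of $N_K$ in $X$ but not in $E$, choose a good copy witnessing it. We assign to these copies distinct points of $X\setminus E$.

Take a finite set containing $X$ and the chosen copies. By Hall's theorem we can choose a point in each of its $R$-edges, the \emph{apex} of the edge, so that distinct edges have distinct apexes and edges not in $E$ have their apexes outside $E$. Hall's condition holds because $\M$ is sparse and $E\strong\M$. For a point $v$ put $Z_0(v)=\{v\}$, and obtain $Z_{i+1}(v)$ from $Z_i(v)$ by adding the points of all edges with apex in $Z_i(v)$.

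In a chosen copy $W$ of $W_k$, exactly $k-1$ points are not apexes of edges of $W$. Some terminal $v_W$ is at distance more than $k^2$ in $W$ from all of them. So for $i\leq k^2$ every point of $Z_i(v_W)$ is the apex of an edge of $W$. Also $Z_{i+1}(v_W)\neq Z_i(v_W)$, since no non-empty subgraph of $W$ has $\delta=0$. Thus $|Z_i(v_W)|>i$ for $i\leq k^2$.

If $v_W\in E$, then $Z_{k^2}(v_W)\subseteq E$, so $W\subseteq E$ by (1), contrary to its choice. Suppose that the same point $v$ is assigned to distinct copies of $W_j$ and $W_k$, with $j\leq k$. Both contain the edges with apex in $Z_{j^2}(v)$, so the second copy is not good. Hence the assignment is injective.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
Let $A\strong N_K$ and $A\strong B\in\mathcal D_K$. Let $A'=\scl(A)$, computed in $\M$. Add the points of $B\setminus A$ to $A'$ as new points, and glue a copy of $W_k$ on each $S_k$-tuple of $B$ not in $A$. Call the result $E$. By \eqref{eq:glue} and $A\strong B$ we have $A'\strong E$, so we may assume $E\strong\M$.

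A copy of $W_j$ sharing $j^2$ edges with a glued copy has at least $j^2$ points in $E$. It therefore lies in $E$, and by Lemma \ref{lem:rigid} it is that glued copy. So the glued copies are good. Likewise, any copy with its terminals in $E$ lies in $A'$ or is a glued copy. The edges of $N_K$ in $E$ are thus those in $A'$ and those of $B$. Since $A\strong N_K$, we get $B\strong E\strong N_K$ in the language of $N_K$. Hence $N_K$ is generic.

It follows that for finite $X$, the points outside the hypergraph closure of $X$ in $N_K$ form one orbit of $\Aut(N_K/X)$. This orbit contains every $a\notin\cl(X)$. Indeed, by Lemma \ref{lem:strongdown}, the set $\scl(X)\cup\{a\}$ is strong in $N_K$ and $a$ is isolated in it. So $p_{N_K}$ is $\Aut(N_K)$-invariant, and the two closures coincide.
\end{proof}

\section{The arity of a flat pregeometry}\label{sec:flat}

Let $G$ be a pregeometry with dimension $\rho$. From now on closed sets have finite dimension, and a \emph{family} is a finite collection of closed sets. For a family $\F$ put
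\[
\Delta(\F)=\sum_{\emptyset\neq S\subseteq\F}(-1)^{|S|+1}\rho\Bigl(\bigcap S\Bigr).
\]
Listing a member twice does not change this sum. Following \cite{Hr}, $G$ is \emph{flat} if $\Delta(\F)\geq\rho(\bigcup\F)$ for every $\F$. For a finite hypergraph $Y$ whose points lie in $G$, put $Y_\F=\bigvee_{F\in\F}(Y\cap F)$. By inclusion--exclusion,
\begin{equation}\label{eq:incl}
\delta(Y_\F)=\sum_{\emptyset\neq S\subseteq\F}(-1)^{|S|+1}\delta\Bigl(Y\cap\bigcap S\Bigr).
\end{equation}

\begin{lemma}\label{lem:count}
Let $H$ be sparse. Then $\PG(H)$ is flat, and $\delta(Y_\F)\leq\Delta(\F)$ for every finite $Y\strong H$ and every family $\F$. If $Y$ contains a basis of each member of $\F$, then it contains a basis of each intersection of members, and equality holds.
\end{lemma}

\begin{proof}
Take a finite $Z\strong H$ containing $Y$ and bases of all the intersections. By \eqref{eq:incl}, $\Delta(\F)=\delta(Z_\F)$. This is at least $d_H(\bigcup\F)$, and by \eqref{eq:strong} it is at least $\delta(Y_\F)$. If $Y$ contains bases of $F_1$ and $F_2$, the latter inequality for the family $\{F_1,F_2\}$ reads $d_H(Y\cap F_1\cap F_2)\geq d_H(F_1\cap F_2)$. The last assertion follows by induction and \eqref{eq:incl}.
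\end{proof}

\begin{definition}
For a finite hypergraph $A$ whose points lie in $G$, write $A\sqsubseteq G$ if $\delta(X)\geq\rho(X)$ for all $X\subseteq A$, and $\delta(A_\F)\leq\Delta(\F)$ for every family $\F$. A circuit $c$ of $G$ is \emph{primitive} if $c\sqsubseteq G$ when $c$ is given a single edge, with support $c$. The \emph{arity} of $G$ is the supremum of the sizes of its primitive circuits, and is $0$ if there are none.
\end{definition}

If $A\sqsubseteq G$, then $d_A=\rho$ on subsets of $A$, as one sees from families with one member. By Lemma \ref{lem:count}, $A\strong H$ implies $A\sqsubseteq\PG(H)$.

\begin{lemma}\label{lem:arity}
The arity of $\PG(\M_k)$ is $k$ for every $k\leq\omega$, and the arity of $\PG(N_K)$ is $\sup K$.
\end{lemma}

\begin{proof}
A single edge that is strong is a primitive circuit, which gives the lower bounds. Now let $H$ be sparse with edges of size at most $k<\omega$, and let $c$ be a circuit with $|c|>k$. Let $\F$ consist of the closures of the edges of $\scl(c)$. These cover the points of $c$ and have dimension less than $k$, so none contains $c$. By Lemma \ref{lem:count}, $\Delta(\F)=\delta(\scl(c))=|c|-1<\delta(c_\F)$. So $c$ is not primitive.
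\end{proof}

The next statement is a relative form of the representation theorem of \cite{Me20}.

\begin{prop}\label{prop:present}
Let $G$ be flat and $A\sqsubseteq G$. There is a sparse hypergraph $H$ with $\PG(H)=G$ and $A\strong H$, whose edges outside $A$ are distinct primitive circuits of $G$.
\end{prop}

\begin{proof}
By induction on $r=\rho(F)$ we choose the edges spanning each closed set $F$, so that the resulting hypergraph on $F$ has dimension function $\rho$. Let $F^-$ be the hypergraph on $F$ consisting of the edges chosen for proper closed subsets and the edges of $A$ that span $F$. We claim that $\delta(X)\geq\rho(X)$ in $F^-$, for every finite $X\subseteq F$.

Let $\F$ consist of the closures of those edges in $X$ that do not span $F$, and let $\F^*$ be its closure under intersections. We first show that
\begin{equation}\label{eq:lower}
\delta(X_\F)\geq\Delta(\F).
\end{equation}
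Among the finite $Z\subseteq F$ containing $X$ and a basis of each $L\in\F^*$, choose one minimising the non-negative integer $\sum_{L\in\F^*}\delta(Z\cap L)$. For $L'\in\F^*$, let $T$ be the least strong superset of $Z\cap L'$ in the hypergraph on $L'$. For each $L\in\F^*$ we have $\delta(T\cap L)=\rho(L\cap L')\leq\delta(Z\cap L\cap L')$, and so
\[
\delta((Z\cup T)\cap L)\leq\delta(Z\cap L)+\delta(T\cap L)-\delta(Z\cap L\cap L')\leq\delta(Z\cap L).
\]
By minimality, $\delta(Z\cap L')=\delta(T)=\rho(L')$. Hence $\delta(Z_\F)=\Delta(\F)$. Now pass from $X_\F$ to $Z_\F$ by joining the subgraphs $Z\cap L$, $L\in\F$, one at a time. Each meets the part already built in a subgraph spanning $L$, which has $\delta\geq\rho(L)=\delta(Z\cap L)$. So $\delta$ never increases, and \eqref{eq:lower} follows.

Let $s=|X\setminus\bigcup\F|$, and let $t$ be the number of edges in $X$ that span $F$. Then $\delta(X)\geq\Delta(\F)+s-t$. If $t=0$, this is at least $\rho(X)$ by flatness. If $t>0$, add these $t$ edges and their points to $A_\F$. We obtain a subgraph $A'$ of $A$ with
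\[
r\leq\delta(A')\leq\delta(A_\F)+s-t\leq\delta(X).
\]
This proves the claim.

A basis $I$ of $F$ is therefore independent in $\PG(F^-)$. Extend it to a basis $I\sqcup J$ of $\PG(F^-)$, and add the edges $I\cup\{x\}$ for $x\in J$. A finite set containing $q\geq1$ new edges had $\delta\geq r+q$ in $F^-$, so $\delta\geq\rho$ still holds. On the other hand, every finite subset of $F$ lies in a finite set containing $I\cup J_0$, for some $J_0\subseteq J$, whose predimension in $F^-$ is $r+|J_0|$. Its new dimension is thus at most $r$. Together with the induction hypothesis, this shows that the new dimension function is $\rho$. Each new edge is a circuit of $G$, since a dependent proper subset would lie in a proper closed subset of $F$ and would be dependent in $F^-$.

Let $H$ be the union of these hypergraphs. Then $d_H=\rho$, and $A\strong H$ because $\delta(A)=\rho(A)$. Each new edge $e$ has $d_H(e)=|e|-1$, so it is strong in $H$. Hence it is primitive, and is the only edge with its support.
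\end{proof}

\section{The pregeometry of an arbitrary reduct}\label{sec:reduct}

Fix a reduct $N$ of $\M$. The notation $d$, $\cl$, $\scl$ refers to $\M$. Note that $\Aut(\M)\subseteq\Aut(N)$.

\begin{lemma}\label{lem:basic}
The operator $\cl_N$ is a pregeometry with $\cl_N(B)\subseteq\cl(B)$. Its independent tuples are the images under $\Aut(N)$ of the independent tuples of $\M$. If $a\in\cl_N(\bar b)$, this is \emph{witnessed} by an $N$-formula: one that holds of $(a,\bar b)$, and all of whose solutions $(a',\bar b')$ have $a'\in\cl_N(\bar b')$.
\end{lemma}

\begin{proof}
The inclusion is clear. For the last assertion, take a formula $\varphi(x,\bar b)\notin p_N$ true of $a$, and conjoin $\varphi(x,\bar y)$ with the formula expressing $\varphi(x,\bar y)\notin p_N$.

Let $B$ be finite. By homogeneity of $N$, a point outside $\cl_N(B)$ can be moved outside $\cl(B)$ by $\Aut(N/B)$. The set $\cl_N(\cl_N(B))$ is invariant under this group and lies in $\cl(B)$, so it equals $\cl_N(B)$. By induction, the tuples in which no entry is in the $N$-closure of the earlier ones are exactly the images of independent tuples of $\M$. They are therefore closed under permutations, which gives exchange.
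\end{proof}

Write $\rho$ for the dimension in $\PG(N)$, so that $d\leq\rho$.

\begin{definition}
A set $X$ is \emph{faithful} if $d(X)=\rho(X)<\omega$. A family of $\PG(N)$ is faithful if its union is. For a closed set $F$ of $\PG(N)$ put $\widehat F=\cl(F)$, and for a family put $\hF=\{\widehat F:F\in\F\}$.
\end{definition}

\begin{observation}\label{obs:faithful}
If $X$ is faithful, then every $N$-basis of $\cl_N(X)$ is independent in $\M$. So the two pregeometries agree on $\cl_N(X)$, and all its subsets are faithful. If moreover $X$ is finite and $\rho(Y)<\omega$, then $X\cup gY$ is faithful for some $g\in\Aut(N/X)$: move an $N$-basis of $Y$ over $X$ to a tuple independent over $X$ in $\M$.
\end{observation}

\subsection{$\PG(N)$ is flat}

The first task is to produce loops of $N$. Let $c=\bar axy$ be a faithful circuit with $j+1\geq2$ points, and let $\Gamma=\scl(c)$. For $\ell\geq3$ take the points of $\bar a$ and new points $x_i$, $i\in\mathbb Z/\ell\mathbb Z$. Glue a copy $\Gamma_i$ of $\Gamma$ on each tuple $\bar ax_ix_{i+1}$. We call the result $C_\ell$ the \emph{cycle} of $c$, and the $\Gamma_i$ its \emph{links}. It has $\delta(C_\ell)=j-1$.

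For a subgraph $X$ of $C_\ell$, consider the graph on the points $x_i\in X$ in which $x_i$ is joined to $x_{i+1}$ when $\Gamma_i\subseteq X$. Let $\kappa(X)$ be its number of components. By \eqref{eq:glue},
\begin{equation}\label{eq:cycle}
\delta(X)\geq|X\cap\bar a|+\kappa(X)\quad\text{for every proper subgraph $X$ of $C_\ell$.}
\end{equation}
Hence $C_\ell$ is a gadget, and its tuple of terminals $\bar ax_0$ is $(\ell-2)$-free. Also $\Gamma_i\strong_{\ell-3}C_\ell$, and $\bar ax_ix_{i'}$ is $m$-free whenever the cyclic distance between $i$ and $i'$ exceeds $m+1$.

\begin{lemma}\label{lem:cycle}
For all large $\ell$, if $C_\ell$ is strongly embedded in $\M$ then every $x_i$ lies in $\cl_N(\bar a)$. In particular, $\bar ax_0$ is a faithful circuit with $j$ points.
\end{lemma}

\begin{proof}
Let $\psi$ be an $N$-formula witnessing both $y\in\cl_N(\bar ax)$ and $x\in\cl_N(\bar ay)$. All its solutions have $d\leq j$. By saturation there is $b$ such that each solution lies in a set with at most $b$ points and $\delta\leq j$.

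The $(j+1)$-tuples lying in strong sets of size at most $2b$ realise finitely many types in $\M$. So there is an $N$-formula $\chi$, true of independent $(j+1)$-tuples, that fails for every $N$-dependent tuple lying in such a set. By Observation \ref{obs:approx}, $\chi$ holds of all $m$-free tuples for some $m$. Take $\ell\geq4(m+1)$ so large that, by the same observation, $\psi$ holds of every $\bar ax_ix_{i+1}$.

Suppose that some $x_i\notin\cl_N(\bar a)$. By $\psi$, each $\bar ax_i$ is then an $N$-basis of $\bar ax_0\dots x_{\ell-1}$. Apply an automorphism of $N$ making this set faithful, and keep the names of its points. We lose the links, but retain $\psi$ and $\chi$. Each $\bar ax_i$ is now independent in $\M$. So $\bar ax_ix_{i+1}$ lies in a strong set $E_i$ with $|E_i|\leq b$ and $\delta(E_i)=j$.

If $i,i'$ are at cyclic distance more than $m+1$, then $E_i\cap E_{i'}\subseteq\cl(\bar a)$. For otherwise $\delta(E_i\cap E_{i'})\geq j$, so $\delta(E_i\cup E_{i'})\leq j$ and $E_i\cup E_{i'}$ is strong. But this set contains the $N$-dependent tuple $\bar ax_ix_{i'}$, which satisfies $\chi$.

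Consecutive sets $E_i$ meet in a set with $\delta\geq j$. So their union over any arc of indices, including the whole circle, has $\delta\leq j$ and is strong. Hence $Z=\cl(\bar a)\cap\bigcup_iE_i$ has $\delta(Z)=j-1$. Divide the circle into four consecutive arcs $I_t$, $t\in\mathbb Z/4\mathbb Z$, each with at least $m+1$ elements, and put $V_t=Z\cup\bigcup_{i\in I_t}E_i$. Then
\[
\delta(V_t)\leq j,\qquad\delta(V_t\cap V_{t+1})\geq j,\qquad V_t\cap V_{t+2}=Z.
\]
Inclusion--exclusion gives
\[
\delta(V_0\vee V_1\vee V_2\vee V_3)\leq4j-\bigl(4j+2\delta(Z)\bigr)+4\delta(Z)-\delta(Z)=j-1.
\]
This is impossible, since the subgraph contains the independent tuple $\bar ax_0$.
\end{proof}

Until the proof of the main theorem we \emph{assume that $\PG(N)$ has a circuit with at least two points}. By Observation \ref{obs:faithful} and repeated use of Lemma \ref{lem:cycle}, there is a faithful circuit with exactly two points.

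\begin{cor}\label{cor:loops}
Every formula in $p_N$ is satisfied by a point of $\cl_N(\emptyset)$.
\end{cor}

\begin{proof}
Let $A\strong\M$ be a finite set containing the parameters, and let $C_\ell$ be a cycle of a faithful circuit with two points. Embed the disjoint union of $A$ and $C_\ell$ strongly over $A$. Then $x_0$ is isolated in $A\cup\{x_0\}\strong_{\ell-2}\M$. For large $\ell$, the point $x_0$ satisfies the formula by Observation \ref{obs:approx}, and lies in $\cl_N(\emptyset)$ by Lemma \ref{lem:cycle}.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $F_1,F_2$ be closed in $\PG(N)$, and let $\bar u$ be $N$-independent over $F_1F_2$. Then $\cl_N(F_1\bar u)\cap\cl_N(F_2\bar u)=\cl_N((F_1\cap F_2)\bar u)$.
\end{lemma}

\begin{proof}
By induction we may assume that $\bar u$ is one point $u$. Let $I_0$ be a basis of $F_1\cap F_2$, and extend it to bases $I_1,I_2$ of $F_1,F_2$. Suppose that $v$ is in the left side but not in the right. By exchange, $a\in\cl_N((I_1\setminus\{a\})uv)$ for some $a\in I_1\setminus I_0$. Let $\varphi(u,v)$, with parameters $I_1I_2$, witness this and also $v\in\cl_N(I_iu)$ for $i=1,2$.

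The formula $\exists y\,\varphi(x,y)$ is in $p_N$, so $\varphi(u',v')$ holds for some $u'\in\cl_N(\emptyset)$ and some $v'$. Then $v'\in F_1\cap F_2$, and so $a\in\cl_N(I_1\setminus\{a\})$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:meet}
If $\{F_1,F_2\}$ is a faithful family, then $\widehat F_1\cap\widehat F_2=\cl(F_1\cap F_2)$.
\end{lemma}

\begin{proof}
Let $z\in\widehat F_1\cap\widehat F_2$, and let $I_i$ be a basis of $F_i$. Consider the sets $X$ of size $|I_1|$ such that $F_1F_2X$ is faithful and $z\in\cl(X)$. The set $I_1$ is one of them. Choose $X$ with $d(X/F_1F_2)$ maximal.

We claim that $d(X/F_i)=d(X/F_1F_2)$ for $i=1,2$. Let $X_0$ be a basis of $X$ over $F_i$, so that $X\subseteq\cl_N(I_iX_0)$. Since $X_0$ is independent over $I_iz$, some $g\in\Aut(\M/I_iz)$ sends it to a set independent over $F_1F_2$. Then $F_1F_2\cup gX$ is faithful, $z\in\cl(gX)$, and $d(gX/F_1F_2)=d(X/F_i)$. The claim follows by maximality.

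A basis $\bar u$ of $X$ over $F_1F_2$ is thus a basis over each $F_i$. By Lemma \ref{lem:descent}, $X\subseteq\cl_N((F_1\cap F_2)\bar u)$, so $z\in\cl((F_1\cap F_2)\bar u)$. As $\bar u$ is independent over $F_1z$ in $\M$, we get $z\in\cl(F_1\cap F_2)$.
\end{proof}

\begin{prop}\label{prop:flat}
If $\F$ is faithful, then $\Delta(\F)$, computed in $\PG(N)$, equals $\Delta(\hF)$, computed in $\PG(\M)$. The pregeometry $\PG(N)$ is flat.
\end{prop}

\begin{proof}
By Lemma \ref{lem:meet} the two sums agree term by term. Every family has a faithful image under $\Aut(N)$, and $\PG(\M)$ is flat.
\end{proof}

\subsection{Primitive circuits}

Flatness lets us delete edges of $\M$ without losing faithfulness, as long as we keep the edges inside the members of a given family.

\begin{lemma}\label{lem:lift}
Let $\F$ be a faithful family, and let $E\strong\M$ be a finite set containing a basis of $\bigcap S$ for each non-empty $S\subseteq\F$. Put $Y=E_{\hF}$, and let $\sigma:Y\to\M$ be a strong embedding. For each $F\in\F$, the restriction of $\sigma$ to $E\cap\widehat F$ extends to some $\sigma_F\in\Aut(\M)$, and
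\[
\sigma Y\cap\sigma_F\widehat F=\sigma(E\cap\widehat F).
\]
Moreover, the family $\F'=\{\sigma_FF:F\in\F\}$ is faithful.
\end{lemma}

\begin{proof}
The set $E\cap\widehat F$ is strong in $\M$, with $\delta=d(F)$. A subset of $E$ properly containing it has $\delta>d(F)$ in $\M$, and hence also in $Y$. So it is strong and closed in $Y$, which gives the first two assertions.

Let $\emptyset\neq S\subseteq\F$. The set $\bigcap_{F\in S}\sigma_FF$ is faithful, as each $\sigma_FF$ is. By Lemmas \ref{lem:count} and \ref{lem:meet} its dimension is at most
\[
d\Bigl(\bigcap_{F\in S}\sigma_F\widehat F\Bigr)=\delta\Bigl(E\cap\bigcap_{F\in S}\widehat F\Bigr)=\rho\Bigl(\bigcap S\Bigr).
\]
It contains the image under $\sigma$ of a basis of $\bigcap S$, so its dimension is exactly $\rho(\bigcap S)$. By Proposition \ref{prop:flat} and Lemma \ref{lem:count},
\[
\rho\Bigl(\bigcup\F'\Bigr)\leq\Delta(\F')=\Delta(\F)=\delta(Y)=d(\sigma Y)=d\Bigl(\bigcup\F'\Bigr).\qedhere
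\]
\end{proof}

\begin{lemma}\label{lem:local}
Let $A\sqsubseteq\PG(N)$ and let $\F$ be faithful. Then $\delta(A_\F)\leq\delta(\scl(A)_{\hF})$. Here the left side counts edges of $A$, and the right side counts edges of $\M$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:lift} with $E\supseteq\scl(A)$. Put $X=A\cap\bigcup\F$ and $L=\cl_N(\sigma X)$. Since $\sigma X\subseteq\bigcup\F'$, the family $\F'\cup\{L\}$ is faithful. Let $\mathcal G$ consist of the closed sets
\[
G_F=\sigma_F^{-1}(L\cap\sigma_FF),\qquad F\in\F.
\]
As $A\cap F\subseteq G_F\subseteq F$, we have $A_{\mathcal G}=A_\F$.

Let $Y_0$ be the subgraph of $Y$ induced on $\sigma^{-1}\widehat L$. By Lemma \ref{lem:meet}, $\sigma_F\widehat G_F=\widehat L\cap\sigma_F\widehat F$. By Lemma \ref{lem:count}, this set is spanned by its intersection with $\sigma Y$, which is $\sigma(Y_0\cap\widehat F)$. Hence $E\cap\widehat G_F=Y_0\cap\widehat F$, and this set spans $\widehat G_F$. So $E_{\widehat{\mathcal G}}=Y_0$, and Lemma \ref{lem:count} gives
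\[
\delta(A_\F)\leq\Delta(\mathcal G)=\Delta(\widehat{\mathcal G})=\delta(Y_0)=d_Y(X).
\]
Finally, $\scl(A)_{\hF}$ is a subgraph of $Y$ containing $X$, so its predimension is at least $d_Y(X)$.
\end{proof}

Say that a family $\F$ \emph{decomposes} a faithful circuit $c$ if $c\cup\bigcup\F$ is faithful, no member of $\F$ contains $c$, and every edge of $\scl(c)$ lies in a member of $\hF$.

\begin{cor}\label{cor:criterion}
A faithful circuit is primitive in $\PG(N)$ if and only if no family decomposes it.
\end{cor}

\begin{proof}
Put $\Gamma=\scl(c)$. If $\F$ decomposes $c$, then $\Gamma_{\hF}=\Gamma$, and $c\subseteq\bigcup\F$ by faithfulness. So $\delta(c_\F)=|c|>\delta(\Gamma_{\hF})$, and $c$ is not primitive by Lemma \ref{lem:local}.

Conversely, suppose that no family decomposes $c$, and let $\F$ be any family. If a member contains $c$, then $\delta(c_\F)=\rho(c)\leq\Delta(\F)$ by flatness. Otherwise use $\Aut(N/c)$ to make $c\cup\bigcup\F$ faithful. Then $\Gamma_{\hF}$ is a proper subgraph of the gadget $\Gamma$, so $\delta(c_\F)\leq\delta(\Gamma_{\hF})\leq\Delta(\hF)=\Delta(\F)$.
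\end{proof}

We can now show that there are no gaps among the sizes of primitive circuits.

\begin{prop}\label{prop:nogaps}
Let $k$ be the arity of $\PG(N)$. For every integer $1\leq s\leq k$ and every $m$, there is a faithful primitive circuit with $s$ points that is $m$-free in $\M$.
\end{prop}

\begin{proof}
Loops are primitive by flatness, so for $s=1$ we take the terminal of a long cycle of a faithful circuit with two points. Every primitive circuit has a faithful image under $\Aut(N)$. It therefore suffices to start with a faithful primitive circuit $c=\bar axy$ with $j+1\geq2$ points, and to produce an $m$-free one with $j+1$ points and, if $j\geq2$, one with $j$ points.

For the first, embed the path $P=\Gamma_0\vee\dots\vee\Gamma_{\ell-2}\subseteq C_\ell$ strongly in $\M$. By \eqref{eq:cycle}, $P$ is a gadget, its tuple of terminals $\bar ax_0x_{\ell-1}$ is $(\ell-3)$-free, and each link is strong in $P$. Each $\bar ax_ix_{i+1}$ along the path is thus an image of $c$ under $\Aut(\M)$. So all the tuples $\bar ax_i$ have the same $N$-closure, and $\bar ax_0x_{\ell-1}$ is a faithful circuit. A family decomposing it would decompose $\bar ax_0x_1$. Hence it is primitive.

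For the second, let $t$ be the number of edges of $\Gamma$. Embed $C_\ell$ strongly in $\M$, with $\ell>tj$ large enough for Lemma \ref{lem:cycle}. Suppose that $\F$ decomposes the faithful circuit $\bar ax_0$. By Lemma \ref{lem:meet} we may intersect its members with $\cl_N(\bar a)$, after which they have dimension at most $j-2$. Now keep at most $t$ members, chosen so that every edge of $\Gamma_0$ still lies in a member of $\hF$.

For $F\in\F$ the set $C_\ell\cap\widehat F$ has $\delta\leq j-2$, and it contains no link because it does not contain $\bar a$. By \eqref{eq:cycle} it contains at most $j-2$ of the $x_i$. So some $x_i$ lies outside $\bigcup\hF$.

Apply Lemma \ref{lem:lift} with $E\supseteq C_\ell$. If $X$ is a subgraph of $Y$ containing $\Gamma_0$, then $X\cap C_\ell$ is a proper subgraph of $C_\ell$. So \eqref{eq:strong} and \eqref{eq:cycle} give $\delta(X)\geq\delta(X\cap C_\ell)\geq j$. Thus $\Gamma_0\strong Y$, and $c'=\sigma(\bar ax_0x_1)$ is an image of $c$ under $\Aut(\M)$, with $\scl(c')=\sigma\Gamma_0$. Each point of $\bar ax_0x_1$ lies in $\widehat F\cap\cl_N(\bar a)=F$ for some $F\in\F$. Hence $c'$ lies in the faithful set $\bigcup\F'$. The members of $\F'$ have too small a dimension to contain $c'$, so $\F'$ decomposes $c'$. This contradicts the primitivity of $c$. Therefore $\bar ax_0$ is primitive.
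\end{proof}

\subsection{The arity determines $\PG(N)$}

\begin{prop}\label{prop:extend}
Let $k$ be the arity of $\PG(N)$. Let $A\sqsubseteq\PG(N)$ and $A\strong B$, where $B$ is a finite sparse hypergraph whose edges have size at most $k$. Then there is an injection $f:B\to N$, fixing $A$ pointwise, such that the hypergraph $fB$ satisfies $fB\sqsubseteq\PG(N)$.
\end{prop}

\begin{proof}
We first arrange that the edges of $B$ outside $A$ are circuits of $\PG(B)$. Given such an edge $e$, replace it by an edge supported on a basis $e'$ of $e$ in the hypergraph with $e$ deleted. By \eqref{eq:dim} the function $d_B$ is unchanged, and $e'$ is a circuit with the same closure as $e$. So $A$ remains strong. The conclusion is also unaffected, since it depends only on $d_B$ and the closures of the edges. Do this for each edge outside $A$ in turn, and call the resulting edges $e_1,\dots,e_t$. Applying an automorphism of $N$, we may also assume that $A$ is faithful.

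Let $B_i$ have the points of $B$, the edges of $A$, and the edges $e_1,\dots,e_i$. Let $E_0$ be the structure $\scl(A)$ with the points of $B\setminus A$ added as new isolated points. We obtain $E_i$ from $E_{i-1}$ by gluing on $e_i$ a copy $\Gamma_i$ of $\scl(c_i)$, for a faithful primitive circuit $c_i$ to be chosen. Whatever the choices, \eqref{eq:dim} gives
\[
d_{E_i}(X)=d_{B_i}(X)\geq d_B(X)\qquad(X\subseteq B).
\]
Taking $X=\emptyset$, $X=A$ and $X=e_1,\dots,e_i$, we see that $E_i$ is sparse and that $\scl(A),\Gamma_1,\dots,\Gamma_i$ are strong in it.

We choose the $c_i$ so that $B$ is faithful in any strong copy of $E_i$ in $\M$. This holds for $i=0$. Suppose that it holds for $i-1$. By \eqref{eq:dim}, $d_{B_{i-1}}(e_i)=d_{B_i}(e_i)+1\geq|e_i|$, so $e_i$ extends to a basis $I$ of $B_{i-1}$. In a strong copy of $E_{i-1}$ we have $B\subseteq\cl_N(I)$. By Lemma \ref{lem:basic} and Observation \ref{obs:approx}, there is $m$ such that the same holds in every copy with $E_{i-1}\strong_m\M$. Choose $c_i$ to be $m$-free, by Proposition \ref{prop:nogaps}. Then $E_{i-1}\strong_mE_i$. So in a strong copy of $E_i$ we still have $B\subseteq\cl_N(I)$, while $e_i\subseteq I$ has become $N$-dependent. Hence $\rho(B)\leq|I|-1=d(B)$, as required.

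Embed $E=E_t$ strongly in $\M$ over $\scl(A)$, and identify $B$ with its image. Then $\rho=d=d_B$ on subsets of $B$, which gives the first condition for $B\sqsubseteq\PG(N)$. For the second, let $\F$ be a family and $U=\bigcup\F$. By Observation \ref{obs:faithful} we may assume that $B\cup U$ is faithful, so that $B\cap\widehat F=B\cap F$ for $F\in\F$. We use Proposition \ref{prop:flat} and Lemma \ref{lem:count}, and then Lemma \ref{lem:local} for $A$ and for each primitive circuit $e_i$:
\begin{align*}
\Delta(\F)&\geq\delta(E_{\hF})\\
&=\delta(\scl(A)_{\hF})+|(B\setminus A)\cap U|+\sum_i\Bigl(\delta\bigl((\Gamma_i)_{\hF}\bigr)-|e_i\cap U|\Bigr)\\
&\geq\delta(A_\F)+|(B\setminus A)\cap U|+\sum_i\Bigl(\delta\bigl((e_i)_\F\bigr)-|e_i\cap U|\Bigr)=\delta(B_\F).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of the main theorem]
(1) Uniqueness follows from Lemma \ref{lem:arity}. Suppose first that $\PG(N)$ has no circuit with two or more points. Then the non-loops form an infinite independent set. If there is a loop $a$, there are infinitely many, since any number of disjoint copies of $\scl(a)$ embeds strongly in $\M$. So $\PG(N)$ is isomorphic to $\PG(\M_0)$ or $\PG(\M_1)$.

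Otherwise the results above apply. Let $k$ be the arity of $\PG(N)$. Consider the injections $f:A\to N$, with $A\strong\M_k$ finite, such that the hypergraph $fA$ satisfies $fA\sqsubseteq\PG(N)$. They preserve dimension, and by flatness the empty map is one of them. We check that they form a back-and-forth system.

By Proposition \ref{prop:extend}, such an $f$ extends to any finite $B\strong\M_k$ containing $A$. In the other direction, let $b\in N$. Propositions \ref{prop:flat} and \ref{prop:present} give a hypergraph $H$ with $\PG(H)=\PG(N)$ and $fA\strong H$. Take a finite $B\strong H$ containing $fA$ and $b$, so that $B\sqsubseteq\PG(N)$. Its edges outside $fA$ are distinct primitive circuits, and so have size at most $k$. Represent each of them by one related tuple with the same support. This makes $B$ a member of $\C_k$ in which the copy $fA$ of $A$ is strong. By genericity $f^{-1}$ extends to a strong embedding of $B$ in $\M_k$, whose inverse extends $f$ and has $b$ in its range. As both structures are countable, $\PG(N)\cong\PG(\M_k)$.

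(2) For $k=0$ take the reduct to equality, and for $k=1$ the reduct to the predicate $R(x,\dots,x)$. For $2\leq k\leq\omega$ take $N_K$ with $\sup K=k$. Its pregeometry has arity $k$ by Lemma \ref{lem:arity}, so by (1) it is isomorphic to $\PG(\M_k)$.
\end{proof}

\end{document}
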